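\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Re{\mathrm{Re}\,}
\def\vp{\varphi}
\def\ve{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{defi}{Definition}

\title[Proper self-maps and corners]{Proper holomorphic self-maps of domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that proper holomorphic self-maps are automorphisms for three classes of pseudoconvex domains with corners in $\C^n$, $n\ge 2$. In the first class the corners are generic, and strict pseudoconvexity is required at a single point of an edge; elsewhere the faces may be of infinite type or Levi-flat. In the second, the faces are strictly pseudoconvex, transverse and only $\mathcal{C}^2$, and we show that proper maps between such domains have no critical point. In the third, the domain is Lipschitz and the faces are real-analytic of finite type, with arbitrary contacts. No boundary regularity of the maps is assumed.
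\end{abstract}

\maketitle

\section{Introduction}
By a theorem of H. Alexander \cite{Al}, every proper holomorphic self-map of the unit ball of $\C^n$, $n\ge 2$, is an automorphism. It is an old problem to find the bounded domains which share this property (see the survey \cite{PSS}). S. Pinchuk \cite{P1,P3} established it for strictly pseudoconvex domains with $\mathcal{C}^2$ boundary, by showing with the scaling method that the Jacobian of a proper map does not vanish. E. Bedford and S. Bell \cite{BB1} established it for pseudoconvex domains with real-analytic boundary.

The property may fail when the boundary has singular points. The bidisc is the first example. A subtler one is the basin of attraction of the homogeneous lift of a Latt\`es map, whose boundary is spherical outside finitely many circles \cite{BL}. It is therefore natural to ask what happens when the singularities are corners. For such domains, R. M. Range \cite{Ra} and F. Berteloot \cite{Bt} proved results on continuous extension, and Pinchuk \cite{P3} proved results on biholomorphic inequivalence with smooth domains. F. Forstneri\v{c} \cite{Fo} and D. Chakrabarti and K. Verma \cite{CV} studied the boundary regularity of maps when the corners are generic. To our knowledge, Alexander's problem has not been settled for any of the classes below.

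We call a bounded domain $D\subset\C^n$, $n\ge2$, a \emph{domain with corners} if near each $p\in\partial D$ we have
$$D=\{\rho_1<0,\dots,\rho_N<0\},$$
where the $\rho_j$ are $\mathcal{C}^2$ functions vanishing at $p$, and some vector $\nu$ satisfies $d\rho_j(p)\nu<0$ for all $j$. The hypersurfaces $\{\rho_j=0\}$ are the \emph{faces} through $p$. We consider three classes.
\begin{itemize}
\item[(G)] $D$ is pseudoconvex, the $\rho_j$ are $\mathcal{C}^\infty$, and the corners are \emph{generic}: the forms $\partial\rho_j(p)$ are independent over $\C$.
\item[(S)] The $\rho_j$ are strictly plurisubharmonic, and the forms $d\rho_j(p)$ are independent over $\R$.
\item[(A)] The $\rho_j$ are real-analytic, and each face is pseudoconvex (from the side $\rho_j<0$) and contains no germ of complex curve.
\end{itemize}
In class (A), any number of faces may meet at a point, and they may be tangent. We say that $D$ \emph{has a strictly pseudoconvex edge point} if some boundary point lies on exactly two faces, both strictly pseudoconvex at that point.

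\begin{theo}\label{th:self}
Let $D$ be a domain of class \textup{(G)} having a strictly pseudoconvex edge point, or a domain of class \textup{(S)}, or a domain of class \textup{(A)}. Then every proper holomorphic map from $D$ to itself is an automorphism.
\end{theo}

In the first case we assume neither finite type nor Condition R, and the boundary may contain analytic discs. This case follows, by iteration, from a bound on the degree:

\begin{theo}\label{th:degree}
Let $D$ and $D'$ be domains of class \textup{(G)} in $\C^n$, and suppose that $D'$ has a strictly pseudoconvex edge point. Then the degrees of the proper holomorphic maps from $D$ to $D'$ are bounded.
\end{theo}

The reason is a conflict between two scalings. If a map multiplies the distance to a strictly pseudoconvex face by $\lambda$, it multiplies complex tangent vectors by at most $C\sqrt\lambda$. At a generic edge, each face has a complex tangent direction which is transverse to the other face. The two factors therefore satisfy $\lambda_1\le C\sqrt{\lambda_2}$ and $\lambda_2\le C\sqrt{\lambda_1}$, so both are bounded. To apply this, we prove a local regularity result at the edge (Proposition \ref{prop:edge}).

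The second case rests on an extension of Pinchuk's theorem on the Jacobian:

\begin{theo}\label{th:jac}
Let $D$ and $D'$ be domains of class \textup{(S)} in $\C^n$, and $F:D\to D'$ a proper holomorphic map. Then the Jacobian of $F$ does not vanish. Moreover $F$ extends to a covering $\overline D\to\overline{D'}$, and $F(p)$ lies on as many faces as $p$ for every $p\in\partial D$.
\end{theo}

It matters that the faces are finite in number. Indeed $(z_1,z_2)\mapsto(z_1,z_2^2)$ maps the ball properly onto $\{|w_1|^2+|w_2|<1\}$, which is the intersection of the strictly pseudoconvex domains $\{|w_1|^2+\Re(e^{i\theta}w_2)<1\}$. Let us also state what we do not prove: Theorem \ref{th:degree} needs an edge, so it does not settle Alexander's problem for smooth weakly pseudoconvex boundaries.

Section 2 collects the facts we need on domains with corners. In Section 3 we extend the maps continuously in classes (S) and (A), and show that they preserve the corners. Section 4 contains the local analysis at strictly pseudoconvex points. The three theorems are proved in Section 5.

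\section{Preliminaries}
We write $\delta,\delta'$ for the distances to $\partial D,\partial D'$, and $A^2(D)$ for the space of holomorphic $L^2$ functions. The notation $a\lesssim b$ means $a\le Cb$ for some constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. For a proper holomorphic map $F$, we denote by $d$ its degree, by $J$ its complex Jacobian, and we set $V=\{J=0\}$.

\subsection{The boundary of a domain with corners}
In real linear coordinates $(x,y)\in\R\times\R^{2n-1}$ with $\partial/\partial x=\nu$, the domain is locally $\{x>\max_j g_j(y)\}$. In particular it is Lipschitz, and each boundary point has a basis of neighborhoods whose intersections with $D$ are contractible. Domains of the three classes are pseudoconvex.

A boundary point is called \emph{smooth} if a single $\rho_j$ defines $D$ near it. The other boundary points form a compact set $\Sigma$.

\begin{defi}
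In class \textup{(S)}, a \emph{regular edge point} is a point lying on exactly two faces, at which $\partial\rho_1\wedge\partial\rho_2\ne0$. In class \textup{(A)}, it is a point near which
$$D=\{r<0,\ r+\sigma^k<0\},$$
where $k$ is odd, and $r,\sigma$ are real-analytic, vanish at the point and satisfy $\partial r\wedge\partial\sigma\neq0$.
\end{defi}

Near such a point, $\Sigma$ is a generic submanifold of real codimension two, and $\partial D$ is not a $\mathcal{C}^\infty$ hypersurface.

\begin{lm}\label{lm:dense}
In classes \textup{(S)} and \textup{(A)}, the regular edge points form a dense open subset of $\Sigma$.
\end{lm}

\begin{proof}
A submanifold of real codimension two which is nowhere generic is a complex hypersurface, and the faces contain none. In class (S) this suffices, since the points lying on exactly two faces are dense in $\Sigma$.

In class (A), the function $\max g_j$ equals a single $g_j$ on each connected piece of the smooth part. Hence $\Sigma$ disconnects every small neighborhood in $\partial D$ of any of its points, and this semianalytic set has pure dimension $2n-2$. Outside a subset of smaller dimension, $\Sigma$ is a generic manifold separating two graphs $x=g_1$ and $x=g_2$, and $g_2-g_1$ vanishes along it to a constant order $k$. This difference changes sign, so $k$ is odd and $g_2-g_1=\sigma^k$. We take $r=g_1-x$.
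\end{proof}

At a smooth point $p$ in class (A), let $\tau(p)$ be the order of vanishing on $\partial D$ of the Levi determinant
$$\Lambda_\rho=\det\begin{pmatrix}0&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.$$
It is finite, because a hypersurface whose Levi form is everywhere degenerate contains complex curves. For the properties of subanalytic sets used here and in Section 5 (stratification, triangulation, Hardt's triviality theorem), see \cite{BM,vdD}.

\begin{lm}\label{lm:strat}
Let $D$ be of class \textup{(A)}. There exist an integer $A$ and compact subanalytic sets $Z,Z'\subset\partial D$, with $\dim Z\le 2n-3$ and $\dim Z'\le 2n-4$, such that:
\begin{itemize}
\item[(a)] every point of $\Sigma\setminus Z$ is a regular edge point;
\item[(b)] every smooth point $p\notin Z$ with $\tau(p)>0$ lies on a generic submanifold of $\partial D$, of dimension $2n-2$, on which $\tau$ is constant;
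\item[(c)] every $q\in\Sigma\setminus Z'$ has a basis of neighborhoods $B$ in $\partial D$ such that $B\setminus\Sigma$ misses $Z$ and has between $2$ and $A$ components, each simply connected and having $q$ in its closure.
\end{itemize}
\end{lm}

\begin{proof}
The orders of vanishing of the $\Lambda_{\rho_j}$ and of the nonzero differences $g_i-g_j$ are locally bounded. Stratify $\partial D$ compatibly with the faces, with $\Sigma$ and with these orders, and refine so that the strata of dimension $2n-2$ are generic. The union $Z$ of the smaller strata satisfies (a) and (b).

Now triangulate the manifold $\partial D$ with $\Sigma$ and $Z$ as subcomplexes. Let $Z'$ be the $(2n-4)$-skeleton and $A$ the number of maximal simplices. For a small conical neighborhood $B$ of $q\in\Sigma\setminus Z'$, the set $B\setminus\Sigma$ misses $Z$. It is disconnected, as we saw above, so each of its components is the product of a $(2n-3)$-cell and a plane sector.
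\end{proof}

\subsection{Plurisubharmonic functions}
By a theorem of P. Harrington \cite{Ha}, a bounded pseudoconvex Lipschitz domain carries a plurisubharmonic function $u$ such that
\begin{equation}\label{exh}
-u\asymp\delta^{\eta}\qquad\text{for some }\eta>0.
\end{equation}
We use the Hopf lemma in the following form.

\begin{lm}\label{lm:hopf}
Let $\vp$ be negative and plurisubharmonic on $D$ near $p\in\partial D$. Then $\vp\le-c\,\delta^\kappa$ near $p$, where $c>0$ and $\kappa$ depends only on $D$. If the forms $\partial\rho_j(p)$ are independent over $\C$, one can take $\kappa=1$.
\end{lm}

\begin{proof}
The first assertion is the usual consequence of the interior cone condition. For the second, let $z\in D$ be close to $p$, put $t=\min|\rho_j(z)|$, and choose a bounded vector $\xi$ with $\partial\rho_j(z)\xi=-1/2$ for all $j$. For a small fixed $r$ and $|\zeta|\le 3r$,
$$\rho_j(z+\zeta\xi)\le-t-\Re\zeta+|\zeta|^2/2r.$$
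Thus $z+\zeta\xi\in D$ on the disc $|\zeta-r|^2<r^2+2rt$, and the concentric disc of radius $r/2$ is sent into a fixed compact set. The origin is at distance $\asymp t$ from the boundary circle, and we conclude by the one-variable Hopf lemma.
\end{proof}

\begin{lm}\label{lm:curve}
In classes \textup{(S)} and \textup{(A)}, a holomorphic map $\gamma$ from a connected manifold into $\overline D$ which meets $\partial D$ is constant.
\end{lm}

\begin{proof}
Let $\gamma(\zeta_0)\in\partial D$. Apply the mean value inequality at $\zeta_0$ to $u(\gamma+\ve\nu)$ and let $\ve\to0$. By (\ref{exh}), $\gamma$ takes its values in $\partial D$ near $\zeta_0$. Then it sends an open set into one face, so it is constant.
\end{proof}

If $\lambda$ is a bounded plurisubharmonic $\mathcal{C}^2$ function and $\chi$ is a cut-off function, the Cauchy--Schwarz inequality gives
\begin{equation}\label{glue}
dd^c(\chi^2e^\lambda+C|z|^2)\ge\chi^2e^\lambda\,dd^c\lambda+dd^c|z|^2,
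\end{equation}
where $C$ depends only on $\chi$ and $\sup\lambda$. This turns local weights into global ones.

\begin{lm}\label{lm:weight}
In classes \textup{(S)} and \textup{(A)}, there exist $\ve>0$ and, for small $t>0$, uniformly bounded plurisubharmonic $\mathcal{C}^2$ functions $\vp_t$ on $D$ such that $dd^c\vp_t\ge t^{-\ve}dd^c|z|^2$ on $\{\delta<t\}$.
\end{lm}

\begin{proof}
By (\ref{glue}), it is enough to have such functions locally and for each face. In class (S) we take $e^{\rho_j/t}$. In class (A) the faces are of finite type, and the local statement is D. Catlin's theorem \cite[Theorem 9.2]{Ca}.
\end{proof}

\subsection{Uniqueness and integration by parts}
We shall often use the \emph{boundary uniqueness theorem}. Let $E$ be a generic $\mathcal{C}^2$ submanifold, and let $f\not\equiv0$ be holomorphic in a connected wedge with edge $E$ and continuous up to $E$. Then $f$ does not vanish on any nonempty open subset of $E$ \cite{P2}. If $E$ is $\mathcal{C}^\infty$, the zero set of $f$ has measure zero in $E$ \cite{Sa}; see also \cite[Section 2.5]{PSS}. A Lipschitz domain locally contains such a wedge whenever $E$ lies in its boundary.

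The next identity goes back to Bell \cite{Be1}, and to D. Barrett \cite{Ba} for generic corners. Suppose that on an open set $U$ we have a Lipschitz function $\varrho$ with $\varrho\asymp\delta$ on $D\cap U$, and a smooth vector field $L=\sum v_j\,\partial/\partial z_j$ with $L\varrho=1$. This holds in two situations:
\begin{itemize}
\item near any boundary point in class (G), with $\varrho=-\max\rho_j$ and $L\rho_j=-1$;
\item near a regular edge point in class (A), with $\varrho=-r-\max(\sigma,0)^k$, $Lr=-1$ and $L\sigma=0$.
\end{itemize}
Set $L^*\psi=\sum\partial(v_j\psi)/\partial z_j$.

\begin{lm}\label{lm:ibp}
For $f,g\in A^2(D\cap U)$, $\chi\in\mathcal{C}_0^\infty(U)$ and every integer $l\ge0$,
$$\int_D\chi f\,\bar g=\frac{(-1)^l}{l!}\int_D\varrho^l\,(L^*)^l(\chi f)\,\bar g .$$
\end{lm}

\begin{proof}
Let $\psi=(L^*)^l(\chi f)$. By Cauchy's estimates, $\delta^j\nabla^jf$ is square integrable on the support of $\chi$ for every $j$. Hence $\varrho^{l+1}\psi\in W_0^{1,2}(D\cap U)$, and $g$ is orthogonal to $L^*(\varrho^{l+1}\psi)=(l+1)\varrho^l\psi+\varrho^{l+1}L^*\psi$. We conclude by induction.
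\end{proof}

\section{H\"older continuous extension}
\subsection{Distance to the boundary}
Let $F:D\to D'$ be a proper holomorphic map between pseudoconvex domains with corners, and let $u,u'$ satisfy (\ref{exh}). Lemma \ref{lm:hopf}, applied to $u'\circ F$ and to $w\mapsto\max_{F(z)=w}u(z)$, gives $a>0$ such that
\begin{equation}\label{dist}
\delta'\circ F\lesssim\delta^a,\qquad \delta\lesssim(\delta'\circ F)^a .
\end{equation}
In the rest of this section, $D$ and $D'$ are both of class (S) or both of class (A). For the first part of the next statement, compare \cite{Ra,Bt}.

\begin{prop}\label{prop:holder}
The map $F$ extends H\"older continuously to $\overline D$. The fiber $F^{-1}(w)$, viewed as an unordered $d$-tuple, extends continuously to $w\in\overline{D'}$.
\end{prop}

\begin{proof}
Let $w\in D'$ be close to the boundary, and let $B$ be the ball of center $w$ and radius $\delta'(w)/2$. By (\ref{dist}), $\delta<t$ on $F^{-1}(B)$, with $t\asymp\delta'(w)^a$. Denote by $z_1,\dots,z_d$ the branches of $F^{-1}$. The function $\sum\vp_t(z_i)$ is bounded and plurisubharmonic on $B$, and its Laplacian is $\gtrsim t^{-\ve}\sum|dz_i|^2$ off the critical values. So the mean of $\sum|dz_i|^2$ on $\frac12B$ is $\lesssim t^\ve\delta'(w)^{-2}$.

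For any polynomial $h$, the gradient at $w$ of the holomorphic function $\sum h(z_i)$ is therefore $\lesssim\delta'(w)^{a\ve/2-1}$. By the Hardy--Littlewood lemma this function is H\"older continuous on $\overline{D'}$. Such sums separate unordered $d$-tuples, which proves the second assertion. The first one is obtained in the same way from $\vp'_t\circ F$.
\end{proof}

\subsection{Multiplicities at the boundary}
For $q\in\overline{D'}$, the points of the extended $d$-tuple are exactly those of $F^{-1}(q)$. Let $m_F(p)$ be the number of times $p$ occurs in the $d$-tuple over $q=F(p)$. If $U$ is a small ball centered at $p$ and $U'$ is a small enough neighborhood of $q$, then every point of $U'\cap\overline{D'}$ has $m_F(p)$ preimages in $U$, counted with multiplicity, and none on $\partial U$. We call $(U,U')$ an \emph{adapted pair}, and always take $U'\cap D'$ contractible. In particular, the maps $F:\overline D\to\overline{D'}$ and $F:\partial D\to\partial D'$ are open, and multiplicities are multiplied under composition.

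\begin{lm}\label{lm:mult}
For $p\in\partial D$, we have $m_F(p)=1$ if and only if $p\notin\overline V$.
\end{lm}

\begin{proof}
If $m_F(p)=1$, then $F$ is injective near $p$, so $J\neq0$ there. Conversely, if $U$ misses $V$, then $U\cap F^{-1}(U'\cap D')$ is a trivial covering of $U'\cap D'$. Each of its $m_F(p)$ sheets accumulates at $p$. Since $D$ is locally connected at $p$, there is only one sheet.
\end{proof}

\subsection{Corners are preserved}
The following is a local counterpart of the inequivalence theorems of \cite{P3,CV}.

\begin{lm}\label{lm:ineq}
Let $p\in\partial D$ be smooth and let $q\in\partial D'$ be a regular edge point. There is no homeomorphism $f$ from a neighborhood of $p$ in $\overline D$ onto a neighborhood of $q$ in $\overline{D'}$ which sends $p$ to $q$ and is holomorphic in the interior.
\end{lm}

\begin{proof}
Suppose that $f$ exists, and let $J_f$ be its Jacobian.

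\smallskip
\noindent\textbullet\ \emph{Class} (S). Let $\rho$ define $D$ near $p$. Lemma \ref{lm:hopf} applied to $\rho\circ f^{-1}$ gives $\delta'\circ f\lesssim\delta$. Let $w=f(z)$ be a point close to $q$ in the wedge $W=\{2\rho'_1<\rho'_2,\ 2\rho'_2<\rho'_1\}$. Then $t=\delta'(w)\asymp|\rho'_j(w)|$ for $j=1,2$. By strict plurisubharmonicity, the polynomials
\begin{equation}\label{levi}
h_j(w+\xi)=-\rho'_j(w)-2\,\partial\rho'_j(w)\xi-\sum_{k,l}\frac{\partial^2\rho'_j}{\partial w_k\partial w_l}(w)\,\xi_k\xi_l
\end{equation}
satisfy $\Re h_j(w+\xi)\ge-\rho'_j(w+\xi)+c|\xi|^2$ for small $\xi$.

For small $c$, the domain $D$ contains the set
$$P=\{z+\xi:\ |\xi|^2<c\,\delta(z),\ |\partial\rho(z)\xi|<c\,\delta(z)\},$$
whose volume is $\gtrsim t^{n+1}$. Since $\Re h_j\circ f>0$ on $P$, the Schwarz lemma gives $|h_j\circ f|\lesssim t$ on the concentric set $\frac12P$. On this set we thus have $|f-w|^2\lesssim t$ and $|\partial\rho'_j(w)(f-w)|\lesssim t$ for $j=1,2$. Hence $f(\frac12P)$ has volume $\lesssim t^{n+2}$, and the mean value inequality yields $|J_f(z)|^2\lesssim t$. So $J_f\circ f^{-1}$ tends to zero at the edge of $W$, contrary to the uniqueness theorem.

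\smallskip
\noindent\textbullet\ \emph{Class} (A). Lemma \ref{lm:hopf} applied to $u\circ f^{-1}$ gives $\delta'\circ f\lesssim\delta^a$ for some $a>0$. Choose a small smoothly bounded pseudoconvex domain $\Omega\subset D$ which coincides with $D$ near $p$ \cite{Be2}. As $p$ is of finite type, the Bergman projection $\Pi$ of $\Omega$ satisfies the pseudolocal Sobolev estimates
$$\|\zeta_1\Pi g\|_s\le C_s\left(\|\zeta_2g\|_{s+1}+\|g\|_0\right),$$
for cut-off functions supported near $p$ with $\zeta_2=1$ near the support of $\zeta_1$ \cite{Ca,Be2}. So $\Pi g$ is smooth up to the boundary near $p$ if $g$ vanishes near $p$. Applied to radial bump functions, the estimates also show that each $z$-derivative of the Bergman kernel $K(z,w)$ is bounded, for $z$ near $p$, by a negative power of $\mathrm{dist}(w,\partial\Omega)$. Thus $\Pi g$ is $\mathcal{C}^k$ on a fixed neighborhood of $p$ in $\overline\Omega$ if $|g|$ is bounded by a high enough power of the distance to $\partial\Omega$.

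Let $h$ be a polynomial, and let $\chi$ be a cut-off function with small support, equal to $1$ near $q$. By Lemma \ref{lm:ibp} and a change of variables, $J_f\cdot(\chi h)\circ f$ has, for each $l$, the same projection as a function $J_f\cdot\psi_l\circ f$, where $\psi_l$ is supported in the support of $\chi$ and $|\psi_l|\lesssim\delta'^{\,l}$. Therefore
$$J_f\cdot h\circ f=\Pi\big(J_f\cdot\psi_l\circ f\big)+\Pi\big(J_f\cdot((1-\chi)h)\circ f\big).$$
Since $|J_f|\lesssim\delta^{-n}$ near $p$ and $l$ is arbitrary, $J_f$ and $J_f\cdot f$ are $\mathcal{C}^\infty$ up to the boundary near $p$. By the uniqueness theorem, $J_f\circ f^{-1}$ is nonzero at some regular edge point $q_1$ close to $q$. Then $f$ is a $\mathcal{C}^\infty$ diffeomorphism near $f^{-1}(q_1)$, and $\partial D'$ is a $\mathcal{C}^\infty$ hypersurface near $q_1$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:corner}
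We have $F^{-1}(\Sigma')=\Sigma$.
\end{prop}

\begin{proof}
Otherwise, since $F$ is continuous and open, Lemma \ref{lm:dense} provides $p\in\partial D$ such that one of the points $p$ and $q=F(p)$ is smooth and the other is a regular edge point. Take an adapted pair $(U,U')$ and let $z_i$ be the preimages in $U$ of $w\in U'\cap\overline{D'}$. For a suitable linear form $\ell$, the function
$$\Theta(w)=\prod_{i<k}(\ell(z_i)-\ell(z_k))^2$$
is continuous, holomorphic in $U'\cap D'$ and not identically zero. We apply the uniqueness theorem to $\Theta$ if $q$ is the edge point, and to $\Theta\circ F$ if $p$ is. After moving slightly along the edge, we may thus assume $\Theta(q)\ne0$, so that $m_F(p)=1$. Then $F$ or its local inverse contradicts Lemma \ref{lm:ineq}.
\end{proof}

This allows us to bound multiplicities by counting faces.

\begin{lm}\label{lm:count}
Let $(U,U')$ be an adapted pair at $p\in\partial D$, and suppose that $m_F=1$ at the smooth points of $U\cap\partial D$. Let $B'\subset U'$ be an open neighborhood of $F(p)$ in $\partial D'$, and let $E'$ be a simply connected component of $B'\setminus\Sigma'$ having $F(p)$ in its closure. Then, for every small open neighborhood $B$ of $p$ in $\partial D$, at least $m_F(p)$ components of $B\setminus\Sigma$ are mapped into $E'$.
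\end{lm}

\begin{proof}
By Proposition \ref{prop:corner}, $U\cap F^{-1}(E')$ consists of smooth points. So it is a covering of $E'$ of degree $m_F(p)$, necessarily trivial, and each sheet accumulates at $p$. Take $B\subset U\cap F^{-1}(B')$. A component of $B\setminus\Sigma$ is mapped into a component of $B'\setminus\Sigma'$. If it meets one of the sheets, it is therefore contained in that sheet.
\end{proof}

\section{Strictly pseudoconvex points}
\subsection{The scaling method at a smooth point}
The next statement is the local form of Pinchuk's theorem \cite{P3}. We recall the proof, in which the limit map is identified as in \cite[Section 4]{BC}.

\begin{prop}\label{prop:scaling}
Let $F:D\to D'$ be a proper holomorphic map between domains of class \textup{(S)}. Then $\overline V$ contains no smooth point of $\partial D$.
\end{prop}

\begin{proof}
Suppose that points $z_k\in V$ converge to a smooth point $p$. Then $F(p)$ is smooth by Proposition \ref{prop:corner}. Let $\rho,\rho'$ be the local defining functions. Lemma \ref{lm:hopf}, applied to $\rho'\circ F$ and to the maximum of $\rho$ on the local fibers, gives $|\rho'\circ F|\asymp|\rho|$ near $p$.

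Let $t_k=-\rho(z_k)$, and let $h_k$ be the polynomial (\ref{levi}) associated with $\rho$ at $z_k$. Set
$$S_k(z)=\big(h_k(z)/t_k,\ \pi_k(z-z_k)/\sqrt{t_k}\big),$$
where $\pi_k$ is the orthogonal projection on $\ker\partial\rho(z_k)$, written in a basis which is orthonormal for the Levi form. Then $-\rho\circ S_k^{-1}/t_k$ converges locally uniformly to $r(x,y)=\Re x-|y|^2$. Define $S'_k$ in the same way at $F(z_k)$. The maps $S'_k\circ F\circ S_k^{-1}$ fix $(1,0)$ and take their values in a set $\{\Re x\ge c|y|^2\}$. A subsequence therefore converges on $\H=\{r>0\}$ to a map $G$ such that $r\circ G\asymp r$.

The Cayley transform turns $G$ into a self-map $\tilde G$ of the ball such that $1-|\tilde G(\zeta)|\lesssim1-|\zeta|$ near every point of the sphere but one. Near these points $|d\tilde G(\zeta)|\lesssim(1-|\zeta|)^{-1/2}$ by the Schwarz lemma. So $\tilde G$ extends continuously to the sphere minus a point, and maps this set into the sphere. Such a map is an automorphism \cite[Proposition 2.3]{PT}. But the Jacobian of $G$ vanishes at $(1,0)$, a contradiction.
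\end{proof}

\subsection{Regularity at an edge}
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(D)$.

\begin{prop}\label{prop:edge}
Let $D$ be of class \textup{(G)}, and let $\omega$ be a small ball centered at a strictly pseudoconvex edge point. Let $f\in A^2(D)$ satisfy
\begin{equation}\label{weak}
|\langle f,g\rangle|\le C_k\|\delta^kg\|\qquad\text{for all }k\ge0\text{ and all }g\in A^2(D).
\end{equation}
Then $f\in\mathcal{C}^\infty(\overline D\cap\omega)$.
\end{prop}

\begin{proof}
We choose $\omega$ so that near $\overline\omega$ the domain is defined by two strictly plurisubharmonic functions $\rho_1,\rho_2$, and the function $\varrho$ and the field $L=\sum v_j\,\partial/\partial z_j$ of Section 2.3 are defined. Consider the property
\begin{center}
$(R_s)$\quad $\delta^{\max(m-s,0)}\,\nabla^mf\in L^2(D\cap K)$ for all $m\ge0$ and all compact $K\subset\omega$.
\end{center}
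Cauchy's estimates give $(R_0)$. By Sobolev's lemma, it suffices to show that $(R_s)$ implies $(R_{s+1/10})$.

Assume $(R_s)$ and fix an integer $k\ge2s+2$. For small $\tau\ge0$, set
$$X_\tau(z)=\frac{d^k}{d\tau^k}f(z+\tau v(z)),\qquad E_\tau(z)=\big(|\nabla^kf|+\tau|\nabla^{k+1}f|\big)(z+\tau v(z)).$$
The chain rule gives
\begin{equation}\label{chain}
|X_\tau|+|\bar\partial X_\tau|+|LX_\tau-\partial_\tau X_\tau|\lesssim E_\tau .
\end{equation}
The map $z\mapsto z+\tau v(z)$ is $\mathcal{C}^1$-close to the identity, and $\varrho(z+\tau v(z))=\varrho(z)+2\tau+O(\tau^2)$. So $(R_s)$ implies, uniformly in $\tau$,
\begin{equation}\label{size}
\|(\delta+\tau)^{k-s}E_\tau\|_{L^2(D\cap K)}\lesssim1 .
\end{equation}
Fix $\zeta,\theta,\chi\in\mathcal{C}_0^\infty(\omega)$ with values in $[0,1]$, such that $\theta=1$ on the support of $\zeta$ and $\chi=1$ on the support of $\theta$. Below, $t>0$ is small and the constants do not depend on $t$.

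\smallskip
\noindent\emph{Step 1: a holomorphic test function.} For small $\ve>0$, the function
$$b=\max\big(\rho_1-\ve(1-\theta),\ \rho_2-\ve(1-\theta),\ -\ve\big),$$
extended by $-\ve$ outside $\omega$, is negative and plurisubharmonic on $D$. It satisfies $|b|\gtrsim\delta$ everywhere, $|b|\lesssim\delta$ on the support of $\zeta$, and $|b|=\ve$ where $\chi\ne1$. By (\ref{glue}) with $\lambda=-\sqrt{-\rho_1}-\sqrt{-\rho_2}$, there is also a bounded strictly plurisubharmonic function $\psi$ on $D$ such that $dd^c\psi\gtrsim\delta^{-1/2}dd^c|z|^2$ on the support of $\zeta$.

Put $M=k-s-1/4$. We apply H\"ormander's theorem \cite{Ho} with the plurisubharmonic weight $\psi-2M\log(t-b)$. In view of (\ref{chain}) and (\ref{size}), we get a solution of $\bar\partial\beta=\bar\partial(\zeta X_{2t})$ such that
$$\|(t+|b|)^M\beta\|\lesssim\|(t+\delta)^M\delta^{1/4}\,\bar\partial(\zeta X_{2t})\|\lesssim1 .$$
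Then $g=\zeta X_{2t}-\beta$ belongs to $A^2(D)$, and
\begin{equation}\label{test}
\|\delta^kg\|+\|(1-\chi)g\|\lesssim1,\qquad\|\delta^{s+1}g\|\lesssim t^{2s-k+1},\qquad\|\delta^s\beta\|\lesssim t^{2s-k+1/4}.
\end{equation}

By (\ref{weak}) and (\ref{test}), $\langle\chi f,g\rangle=O(1)$. We transform this integral by Lemma \ref{lm:ibp} with $l=k$. The difference $(L^*)^k(\chi f)-\chi X_0$ involves only derivatives of $f$ of order less than $k$. By $(R_s)$, its product with $\varrho^k$ belongs to $\delta^{s+1}L^2$, while $\varrho^k\chi X_0\in\delta^sL^2$. So (\ref{test}) gives
\begin{equation}\label{cross}
\Big|\int_D\zeta\varrho^kX_0\overline{X_{2t}}\Big|\lesssim t^{2s-k+1/4}.
\end{equation}

\smallskip
\noindent\emph{Step 2: positivity.} For $0\le\tau\le t$, let $H(\tau)=\int_D\zeta\varrho^kX_\tau\overline{X_{2t-\tau}}$. This function is continuous at $0$, since $\zeta\varrho^kX_\tau$ is bounded in $L^2$ and converges pointwise. For $\tau>0$, (\ref{chain}) shows that
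$$H'(\tau)=\int_D\zeta\varrho^k\,(L-\bar L)\big(X_\tau\overline{X_{2t-\tau}}\big)+O\Big(\int_{D\cap\,\mathrm{supp}\,\zeta}\varrho^kE_\tau E_{2t-\tau}\Big).$$
As $(L-\bar L)\varrho=0$, an integration by parts bounds the first term by the integral in the second. Moreover
$$\varrho^k\lesssim t^{2s-k}(\delta+\tau)^{k-s}(\delta+2t-\tau)^{k-s},$$
so $|H'|\lesssim t^{2s-k}$ by (\ref{size}). Together with (\ref{cross}), this yields
$$\int_D\zeta\varrho^k|X_t|^2=H(t)\lesssim t^{2s-k+1/4}.$$
A point $w$ with $3t\le\varrho(w)\le6t$ can be written $w=z+tv(z)$ with $\varrho(z)\ge t/2$, and then $X_0(w)=X_t(z)+O(t|\nabla^kf(w)|)$. Since $\zeta$ is arbitrary, the integral of $|X_0|^2$ on $K\cap\{3t\le\varrho\le6t\}$ is $\lesssim t^{2s-2k+1/4}$ for every compact $K\subset\omega$. We sum over dyadic values of $t$ and obtain, with $s'=s+1/9$,
$$Y:=\delta^{k-s'}\big(|X_0|+\delta|\nabla^kf|\big)\in L^2(D\cap K).$$

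\smallskip
\noindent\emph{Step 3: the other derivatives.} Let $Y^*(w)$ be the quadratic mean of $Y$ on the ball of center $w$ and radius $\delta(w)/2$. Near the boundary, it is also square integrable on compact subsets of $\omega$. Let $w=z+\tau v(z)$. On the ball just considered, the constant vector $v(z)$ differs from the field $v$ by $O(\delta(w))$. So the $k$-th derivative of $f$ in the constant direction $v(z)$ is bounded there by $C\delta^{s'-k}Y$. This derivative is holomorphic, and Cauchy's estimates give, for every $m\ge0$,
$$\Big|\frac{d^k}{d\tau^k}(\nabla^mf)(z+\tau v(z))\Big|\lesssim(\delta(z)+\tau)^{s'-k-m}\,Y^*(z+\tau v(z)).$$
Put $s''=s+1/10$. By Taylor's formula on a small fixed interval $[0,\tau_0]$,
$$\delta(z)^{\max(m-s'',0)}|\nabla^mf(z)|\lesssim1+\int_0^{\tau_0}\tau^{s'-s''-1}\,Y^*(z+\tau v(z))\,d\tau .$$
As $s'>s''$, Minkowski's inequality gives $(R_{s''})$.
\end{proof}

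\section{Proofs of the theorems}
\subsection{Proof of Theorem \ref{th:degree}}
Fix a ball $\omega$ for $D'$ as in Proposition \ref{prop:edge}, and set $E'=\Sigma'\cap\omega$. Let $F:D\to D'$ be proper of degree $d$. As in \cite{BB2}, we first recover the branches $z_1,\dots,z_d$ of $F^{-1}$ from their traces.

\begin{lm}\label{lm:branches}
There is an open subset $E_0$ of full measure in $E'$ with the following property. Near each $q\in E_0$, the inverse $F^{-1}$ splits into $d$ branches which are $\mathcal{C}^\infty$ up to the boundary, take distinct values at $q$, and have invertible differentials at $q$.
\end{lm}

\begin{proof}
For a polynomial $h$, set $f_h=\sum_ih(z_i)/J(z_i)$. This function is holomorphic off the critical values and square integrable, so $f_h\in A^2(D')$. Let $g\in A^2(D')$. By Lemma \ref{lm:ibp}, a partition of unity and (\ref{dist}), we have for every $l$
$$|\langle f_h,g\rangle|=\Big|\int_Dh\,\overline{J\cdot g\circ F}\Big|\lesssim\int_D\delta^l\,|J\cdot g\circ F|\lesssim\|\delta'^{\,al}g\| .$$
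By Proposition \ref{prop:edge}, $f_h\in\mathcal{C}^\infty(\overline{D'}\cap\omega)$.

Choose a linear form $\ell$ which separates the points of one regular fiber. Write $\prod_i(T-\ell(z_i))=T^d+\sum_{k<d}c_kT^k$, and let $\Theta$ be the discriminant of this polynomial. We have
$$\sum_{k<d}c_kf_{\ell^{j+k}}=-f_{\ell^{j+d}},\qquad\Delta:=\det\big(f_{\ell^{j+k}}\big)_{0\le j,k<d}=\Theta\prod_i\frac1{J(z_i)}\not\equiv0 .$$
By Cramer's rule the functions $\Delta c_k$ are smooth on $\overline{D'}\cap\omega$, and hence so is $\Delta^{2d}\Theta$. Let $E_0$ be the subset of $E'$ on which $\Delta\cdot\Delta^{2d}\Theta\neq0$. It has full measure by the uniqueness theorem.

Near $q\in E_0$ the $c_k$ are smooth and $\Theta\ne0$, so the roots $\ell(z_i)$ are smooth and distinct. The equations $f_{h\ell^j}=\sum_i\ell(z_i)^j\,h(z_i)/J(z_i)$, for $0\le j<d$, form a Vandermonde system. Hence each $h(z_i)/J(z_i)$ is smooth. Finally no $1/J(z_i)$ vanishes at $q$, because $\Delta(q)\ne0$. Taking for $h$ the coordinates, we see that each $z_i$ is smooth, and its Jacobian $1/J(z_i)$ is nonzero.
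\end{proof}

Let $q\in E_0$, let $G$ be one of the branches, and put $p=G(q)$. The map $G$ extends to a local diffeomorphism sending $D'$ into $D$ and $\partial D'$ into $\partial D$. As $D$ is locally connected at $p$, it maps a neighborhood of $q$ in $\overline{D'}$ onto a neighborhood of $p$ in $\overline D$. So $F$ is smooth near $p$, the point $p$ lies on exactly two faces, and after renumbering
$$\rho_j\circ G=\mu_j\,\rho'_j\quad\text{on }\overline{D'}\text{ near }q,\qquad j=1,2,$$
with smooth positive functions $\mu_j$. From now on $\mu_j$ stands for $\mu_j(q)$, and $dG$ for $dG_q$. We cover $\partial D$ once and for all by finitely many charts, so that the constants below depend only on $D$ and $D'$.

For $\xi\in\ker\partial\rho'_j(q)$, the Levi form of $\rho_j$ at $dG(\xi)$ equals $\mu_j$ times that of $\rho'_j$ at $\xi$. The former is bounded and the latter is positive definite. Therefore
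\begin{equation}\label{tang}
\mu_j|\xi|^2\le C\,|dG(\xi)|^2\qquad\text{for }\xi\in\ker\partial\rho'_j(q).
\end{equation}
Since the corners of $D$ are generic, there is a vector $\eta$ such that $\partial\rho_1(p)\eta=0$, $\partial\rho_2(p)\eta=1$ and $|\eta|\le C$. The vector $\xi=dG^{-1}(\eta)$ lies in $\ker\partial\rho'_1(q)$ and satisfies $\mu_2\,\partial\rho'_2(q)\xi=1$, so $|\xi|\gtrsim1/\mu_2$. By (\ref{tang}), and by symmetry,
$$\mu_1\le C\mu_2^2,\qquad\mu_2\le C\mu_1^2 .$$
It follows that $\mu_1,\mu_2\ge1/C$. Now (\ref{tang}) bounds $dF_p=dG^{-1}$ on $\ker\partial\rho_1(p)$ and on $\ker\partial\rho_2(p)$. These two hyperplanes are uniformly transverse, so $\|dF_p\|\le C_0$, with $C_0$ independent of $F$ and $p$.

The points $p$ obtained in this way form an open subset of $\Sigma$, which $F$ maps $d$-to-one onto $E_0$. The $(2n-2)$-dimensional Hausdorff measures therefore satisfy
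$$d\cdot\mathcal{H}^{2n-2}(E')\le C_0^{2n-2}\,\mathcal{H}^{2n-2}(\Sigma)<\infty .$$
This proves Theorem \ref{th:degree}. \qed

\subsection{Proof of Theorem \ref{th:jac}}
By Proposition \ref{prop:scaling} and Lemma \ref{lm:mult}, $m_F=1$ at all smooth points. Suppose that $m_F(p)\ge2$ for some $p\in\Sigma$. By transversality, the functions $\rho_j$ are part of a real coordinate system at $p$, and the functions $\rho'_j$ are part of one at $F(p)$. In a coordinate cube, the smooth part of the boundary has one component in each face, and this component is convex.

By Lemma \ref{lm:count}, two different components at $p$, say those in $\{\rho_1=0\}$ and $\{\rho_2=0\}$, are both mapped into $\{\rho'_1=0\}$. Take a boundary point $e$ near $p$ which lies on exactly these two faces. A whole neighborhood of $e$ in $\partial D$ is mapped into $\{\rho'_1=0\}$. Since $F$ is open, $F(e)$ is a smooth point. This contradicts Proposition \ref{prop:corner}.

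Thus $m_F=1$ on $\partial D$, and $V$ is compact. As $n\ge2$, the hypersurface $V$ is empty. So $F:\overline D\to\overline{D'}$ is a local homeomorphism, hence a covering. By Proposition \ref{prop:corner} it preserves the number of local components of the smooth part, which is the number of faces. \qed

\subsection{Proof of Theorem \ref{th:self}}
Let $F:D\to D$ be proper of degree $d$. In class (G), the degrees $d^k$ of the iterates $F^k$ are bounded by Theorem \ref{th:degree}, so $d=1$. In the other two classes we use a classical argument (compare \cite{P1}).

\begin{lm}\label{lm:cover}
In classes \textup{(S)} and \textup{(A)}, if $V=\emptyset$ then $F$ is an automorphism.
\end{lm}

\begin{proof}
The map $F$ is a covering. Let $F^{k_j}$ converge to $G:D\to\overline D$. If $G(D)$ meets $\partial D$, then $G$ is constant by Lemma \ref{lm:curve}. The group $\pi_1(D)$ is finitely generated, and for large $j$ the map $F^{k_j}$ sends generating loops into a contractible subset of $D$. Since coverings are injective on $\pi_1$, the domain $D$ is simply connected and $d=1$.

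If $G(D)\subset D$, then $dG$ is invertible, because coverings preserve the infinitesimal Kobayashi metric. Any limit $H$ of the maps $F^{k_{j+1}-k_j}$ satisfies $H\circ G=G$, so $H$ is the identity. Hence $F$ is injective.
\end{proof}

With Theorem \ref{th:jac}, this settles class (S). From now on $D$ is of class (A), and $Z$, $Z'$, $A$ are given by Lemma \ref{lm:strat}. We have to show that $V=\emptyset$. The use of $\tau$ in the next lemma comes from \cite{BB1,Bd}.

\begin{lm}\label{lm:Z}
For every proper holomorphic self-map $F$ of $D$, we have $\overline V\cap\partial D\subset Z$. Moreover, $\tau(p)\ge\tau(F(p))$ at each smooth point $p$, with strict inequality if $p\in\overline V$.
\end{lm}

\begin{proof}
Let $p$ be smooth, so that $F(p)$ is smooth too. Continuous CR maps between real-analytic hypersurfaces of finite type in $\C^n$ extend holomorphically \cite{DP}, so $F$ is holomorphic near $p$. Write $\rho'\circ F=\lambda\rho$, where $\rho$ and $\rho'$ define $D$ near $p$ and $F(p)$. Near $F(p)$ there is a negative plurisubharmonic function comparable to $-\delta^{2/3}$ \cite{DF}. So Lemma \ref{lm:hopf} gives $\delta\circ F\gtrsim\delta^{3/2}$, and therefore $\lambda(p)>0$. On the boundary near $p$ we have
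$$\lambda^{n+1}\Lambda_\rho=|J|^2\,\Lambda_{\rho'}\circ F,$$
which proves the assertion on $\tau$.

Assume in addition that $p\notin Z$. If $\tau(p)=0$, then $J(p)\ne0$. Otherwise let $\Gamma$ be the manifold given by Lemma \ref{lm:strat}(b). Since $\Gamma$ is generic, $J\ne0$ on a dense subset of $\Gamma$. On this subset, $\Lambda_{\rho'}\circ F$ vanishes to order $\tau(p)$. By semicontinuity it vanishes at least to this order at $p$, and again $J(p)\ne0$. Thus $p\notin\overline V$.

Suppose now that some $p\in\Sigma\setminus Z$ belongs to $\overline V$. Take an adapted pair $(U,U')$ with $U\cap Z=\emptyset$. By the above, every $x\in\overline V\cap\partial D\cap U$ is a regular edge point, so the smooth part has two local components at $x$. If $F(x)\notin Z'$, then Lemmas \ref{lm:strat}(c) and \ref{lm:count} give $2m_F(x)\le2$, contrary to Lemma \ref{lm:mult}. Hence $F(x)\in Z'$ for all such $x$.

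It follows that $F(V\cap U)\cap U'$ is an analytic subset of $U'\setminus Z'$, of pure dimension $n-1$. Since $\mathcal{H}^{2n-3}(Z')=0$, its closure in $U'$ is analytic by B. Shiffman's theorem \cite{Sh}. This closure lies in $\overline D$ and contains the boundary point $F(p)$, which contradicts Lemma \ref{lm:curve}.
\end{proof}

Set $Z_0=\bigcup_{k\ge0}F^{-k}(Z')$. A continuous map with finite fibers does not lower the topological dimension of a compact set \cite[Theorem VI.7]{HW}. So none of the compact sets $F^{-k}(Z')$ contains a cell of dimension $2n-3$.

\begin{lm}\label{lm:test}
There is a finite set $P\subset Z\setminus Z_0$ which meets the closure of every nonempty complex hypersurface $X$ of $D$ such that $\overline X\cap\partial D\subset Z$.
\end{lm}

\begin{proof}
Let $\pi:\C^n\to\C^{n-1}$ be one of the $n$ coordinate projections, and let $Q$ be a closed cube containing $\pi(\overline D)$ in its interior. Triangulate $Q$ so that $\pi:Z\to Q$ is topologically trivial over each open simplex. No point of $Z$ lies over an open simplex of dimension $2n-2$. Over an open simplex $e$ of dimension $2n-3$, the set $Z$ is a finite union of continuous sections. By Baire's theorem we can pick $t_e\in e$ such that the finite set $Z\cap\pi^{-1}(t_e)$ misses $Z_0$. Let $P$ be the union of these sets, over all $e$ and all $\pi$.

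Given $X$, choose $\pi$ so that $\pi(X)$ has interior points. Suppose that $\overline X\cap Z\cap\pi^{-1}(t)=\emptyset$. Then $\pi|_X$ is proper, hence finite, over a small ball centered at $t$. This ball is therefore either contained in $\pi(X)$ or disjoint from it. In particular, each open simplex of dimension $2n-2$ is contained in $\pi(X)$ or disjoint from it. Both cases occur, so two simplices of different kinds share a face $e$ of dimension $2n-3$. The alternative fails at $t_e$, and so $\overline X$ meets $Z\cap\pi^{-1}(t_e)\subset P$.
\end{proof}

Suppose that $V\neq\emptyset$. For each $j\ge0$, the hypersurface $F^{-j}(V)$ is nonempty and lies in the critical set of $F^{j+1}$. By Lemmas \ref{lm:Z} and \ref{lm:test}, its closure meets $P$. As $P$ is finite, there is $p\in P$ such that $F^j(p)\in\overline V$ for infinitely many $j$.

If $p$ is smooth, then by Lemma \ref{lm:Z} the nonnegative integers $\tau(F^j(p))$ never increase, and decrease infinitely often. This is absurd. If $p\in\Sigma$, its whole orbit lies in $\Sigma\setminus Z'$. By Lemmas \ref{lm:strat}(c) and \ref{lm:Z}, $F^k$ has multiplicity one at the smooth points near $p$. Lemma \ref{lm:count} then gives, for every $k$,
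$$\prod_{j<k}m_F(F^j(p))=m_{F^k}(p)\le A .$$
This is impossible, since infinitely many of the numbers $m_F(F^j(p))$ are at least $2$. Hence $V=\emptyset$, and Lemma \ref{lm:cover} completes the proof of Theorem \ref{th:self}. \qed

\end{document}
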